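\documentclass{amsart}
\usepackage{amssymb}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\CI{C^\infty}
\newcommand\dCI{\dot C^\infty}
\newcommand\pa{\partial}
\newcommand\ep{\epsilon}
\newcommand\bl{{\mathrm b}}
\newcommand\scl{{\mathrm{sc}}}
\newcommand\Diffb{\mathrm{Diff}_\bl}
\newcommand\Diffsc{\mathrm{Diff}_\scl}
\newcommand\Ran{\operatorname{Ran}}
\newcommand\fs{\mathfrak{s}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title[Positive commutators at zero energy]{Positive commutators at zero energy for potentials of arbitrary sign}
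\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vasy and Wunsch, extending work of Bony and H\"afner, proved the low energy estimate
$$
\chi_I(H^2P)\frac i2[H^2P,A]\chi_I(H^2P)\geq C\chi_I(H^2P),\qquad H\uparrow\infty,
$$
for $P=\Delta_g+V$ on scattering manifolds of dimension at least three, with $V$ nonnegative and decaying faster than $r^{-2}$. Here $A$ generates dilations near infinity and $I\subset(0,\infty)$ is a compact interval. We prove the estimate in every dimension and for every real potential
$$
V=r^{-\mu}V_1(y)+r^{-2}V_2(y)+o(r^{-2}),\qquad 0<\mu<2,
$$
with no condition on signs, sizes, zero resonances or eigenvalues. The best constant $C$ tends to $\inf I$ if $V_1\leq0$, and to $\frac\mu2\inf I$ otherwise. The estimate can fail if $o(r^{-2})$ is replaced by $O(r^{-2})$, or if the second term is homogeneous of any degree strictly between $-2$ and $-\mu$.
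\end{abstract}

\maketitle

\section{Introduction}

In this paper we remove the sign, dimension and short range hypotheses from the low frequency Mourre estimate of Vasy and Wunsch \cite{VW}, and we find the best constant in it. Let $P=\Delta_g+V$ be a Schr\"odinger operator on an $n$-dimensional scattering manifold, so that $g$ is asymptotic to a conic metric $dr^2+r^2g_Y$ as $r\to\infty$. Let $A$ be the symmetric part of $rD_r$, cut off to a neighborhood of infinity. The estimate in question is
\begin{equation}\label{eq:Mourre}
\chi_I(H^2P)\frac i2[H^2P,A]\chi_I(H^2P)\geq C\chi_I(H^2P),\qquad H\geq H_0,
\end{equation}
with $C>0$. Here $\chi_I$ is the indicator function of a compact interval $I\subset(0,\infty)$, which we always take to have nonempty interior. Bony and H\"afner \cite{BH} introduced this estimate for asymptotically Euclidean Laplacians. It is proved in \cite{VW} when $n\geq3$ and $V\geq0$ is a symbol of order less than $-2$.

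We consider all real potentials which near infinity have the form
\begin{equation}\label{eq:V}
V=r^{-\mu}V_1(y)+r^{-2}V_2(y)+o(r^{-2}),\qquad 0<\mu<2,\quad V_1,V_2\in\CI(Y),
\end{equation}
where the remainder stays $o(r^{-2})$ under repeated application of $r\pa_r$ and $\pa_y$. Let $c_I(H)$ be the largest real $C$ for which the inequality in \eqref{eq:Mourre} holds at a given $H$. Our main result (Theorems~\ref{thm:main} and~\ref{thm:limit}) is that for every $n\geq1$,
\begin{equation}\label{eq:limit}
\lim_{H\to\infty}c_I(H)=
\begin{cases}
\inf I&\text{if }V_1\leq0\text{ on }Y,\\[2pt]
\frac\mu2\inf I&\text{otherwise.}
\end{cases}
\end{equation}
Thus \eqref{eq:Mourre} always holds. Zero may be a resonance or an eigenvalue, $V_2$ may lie below the Hardy threshold, and $V_1$ may change sign and have any zero set. The metric may approach the cone arbitrarily slowly. The case $V_1=V_2=0$ contains the theorem of \cite{VW}, and the case $\mu=1$ contains every real potential that is smooth on the compactified manifold and vanishes at its boundary. Neither occurrence of $r^{-2}$ in \eqref{eq:V} can be weakened: the estimate fails for some positive symbols of order $-2$, and, whenever $\mu<\mu'<2$, for some potentials $r^{-\mu}V_1(y)-r^{-\mu'}$.

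The proof in \cite{VW} uses a sharp Poincar\'e inequality to show that the difference between $\frac i2[P,A]$ and $P$ is negligible at low energy. In our setting the terms in that difference can be much larger than the energy $H^{-2}$, already because of a zero resonance. We instead rescale a sequence of putative counterexamples and pass to a limit on the cone over $\{V_1=0\}$. In the limit, what must be controlled is an energy and a flux through the tip of the cone. Angular modes at or below the Hardy threshold have nonnegative flux. The fluxes of the other modes cancel, by Green's formula applied against zero energy solutions of $P$. Since the argument uses compactness, it gives no explicit value for $H_0$.

Much has been proved about low energies since \cite{BH,VW}. Bouclet and Royer \cite{BR} obtained sharp resolvent bounds for $\Delta_g$, $n\geq3$, by Mourre theory on a model cone. Zhang and Zheng \cite{ZZ} applied the approach of \cite{BH,VW} to potentials of inverse square size under spectral hypotheses. Guillarmou and Hassell \cite{GH} and Vasy \cite{Vasy} analyze the resolvent in the presence of zero modes, and Skibsted and Wang \cite{SW} treat Euclidean potentials beyond the Hardy threshold. Slowly decaying potentials with a fixed sign at infinity are studied by Nakamura \cite{Nakamura}, Fournais and Skibsted \cite{FS}, Sussman \cite{Sussman}, and Ito and Tagawa \cite{IT}. Richard \cite{Richard} works with a virial inequality that holds on the whole space. From this literature we take the device of subtracting a multiple of $P$ from the commutator to remove the long range potential. We also use Mourre's regularized resolvent \cite{Mourre}. We know of no earlier proof of \eqref{eq:Mourre} that allows arbitrary behavior at zero energy, even for compactly supported $V$.

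Section~\ref{sec:geometry} fixes the hypotheses and transfers the problem to a manifold with cylindrical ends. Section~\ref{sec:weights} contains weighted estimates at zero energy, and Section~\ref{sec:offdiag} a bound which separates $r\sim H$ from $r\gg H$. We prove the Mourre estimate for $P$ and $\sqrt P$ in Section~\ref{sec:Mourre}, and its sharpness in Section~\ref{sec:sharp}. Section~\ref{sec:decay} gives an application to resolvent bounds and local energy decay.

\section{Scattering and cylindrical geometry}\label{sec:geometry}

Let $X$ be a compact connected manifold of dimension $n\geq1$ with nonempty boundary $Y$. The boundary may be disconnected, and is a finite set if $n=1$. Let $x$ be a boundary defining function, and put $r=1/x$ and $t=\log r$. We fix a collar $(t_0,\infty)_t\times Y_y$, which we shrink when convenient.

We use the notation of Melrose \cite{Melrose}. The algebra $\Diffb(X)$ is generated by the vector fields tangent to $Y$, locally $\pa_t=r\pa_r$ and $\pa_{y_j}$. The algebra $\Diffsc(X)$ is generated by $x$ times these, and has Sobolev spaces $H^m_\scl(X)$. The Schwartz functions are denoted by $\dCI(X)$. A function $a$ lies in $S^k(X)$ if $x^kQa$ is bounded for all $Q\in\Diffb(X)$. We write $a\in S_o(X)$ if every $Qa$ tends to zero at $Y$, so that $S^{-\rho}\subset S_o\subset S^0$ for $\rho>0$. Throughout, $g$ is a Riemannian metric on $X^\circ$ which on the collar satisfies
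\begin{equation}\label{eq:g}
g=dr^2+r^2g_Y+g_1,\qquad g_1\in S_o(X;{}^\scl T^*X\otimes{}^\scl T^*X),
\end{equation}
with $g_Y$ a metric on $Y$. The Laplacian $\Delta_g$ is nonnegative, and $\|\cdot\|$ and $\ang{\cdot,\cdot}$ refer to $L^2_g(X)$.

The proof applies to a class somewhat larger than \eqref{eq:V}.

\begin{Def}\label{def:adm}
Let $0<\theta<1$. A real $V\in S^0(X)$ is \emph{$\theta$-admissible} if on the collar
$$
V=V_\ell+r^{-2}(V_2+V_3),\qquad V_2\in\CI(Y),\quad V_3\in S_o(X),
$$
with real summands, and the following hold.
\begin{enumerate}
\item There is an open, possibly empty, set $\Omega\subset Y$ such that $V_\ell=0$ for $y\notin\Omega$, and $r^2|V_\ell|\to\infty$ locally uniformly on $\Omega$ as $t\to\infty$.
\item The function $U=-\frac12r^2(\pa_t+2\theta)V_\ell$ satisfies $U\geq0$ and $|\pa_tU|\lesssim U$.
\end{enumerate}
\end{Def}

For $V_\ell=r^{-\mu}V_1$ we have $\Omega=\{V_1\neq0\}$ and $U=(\frac\mu2-\theta)r^{2-\mu}V_1$. Hence \eqref{eq:V} is always $\frac\mu2$-admissible, and if $V_1\leq0$ it is $\theta$-admissible for all $\theta\in[\frac\mu2,1)$. Until the end of Section~\ref{sec:Mourre} we fix a $\theta$-admissible $V$ and put
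$$
P=\Delta_g+V,\qquad\kappa=1-\theta>0.
$$
The operator $P$ is self-adjoint on $H^2_\scl(X)$. We use the standard facts that $\dCI(X)$ is preserved by $\psi(P)$ for $\psi\in\CI_c(\RR)$, and by the inverse of any uniformly elliptic element of $S^0\Diffsc^2(X)$ that is invertible from $H^2_\scl$ to $L^2_g$.

For a real function $f(t)$ supported in the collar, let $A_f=\frac12(fD_t+(fD_t)^*)$. Fix such a function $\phi$, with $0\leq\phi\leq1$ and $\phi=1$ for large $t$, and put $A=A_\phi$. Then $[P,A]\in S^0\Diffsc^2(X)$ is bounded from $H^2_\scl$ to $L^2_g$, and
$$
\ang{\tfrac i2[P,A]u,u}=\Re\ang{Pu,iAu},\qquad u\in\dCI(X).
$$

\begin{rem}\label{rem:cutoff}
Adding to $A$ a symmetric first order operator $K$ with compact support in $X^\circ$ changes $c_I(H)$ by $o(1)$. Indeed, $K(P+i)^{-1}$ is compact and $\chi_I(H^2P)\to0$ strongly, so $\|K\chi_I(H^2P)\|\to0$.
\end{rem}

Choose a metric on $X^\circ$ equal to $dt^2+g_Y$ on the collar, and let $dm$ be its volume density. Divergences, the length $|dw|$, and integrals with no measure indicated refer to this metric. We write $(\cdot,\cdot)$ and $\|\cdot\|_\bl$ for the inner product and norm of $L^2(dm)$, and set $|w|_1^2=|dw|^2+|w|^2$.

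Define $J>0$ by $dg=r^2J^2\,dm$, and let $L=r^2JPJ^{-1}$. With $\gamma=r^2g^{-1}$,
$$
Lw=-\operatorname{div}(\gamma\,dw)+\big(J^{-1}\operatorname{div}(\gamma\,dJ)+r^2V\big)w,
$$
so $L$ is symmetric for $dm$. Since $r^{-(n-2)/2}J-1\in S_o$, on the collar we have
\begin{equation}\label{eq:L}
\begin{gathered}
L=L_0+r^2V_\ell-\operatorname{div}(\gamma_1d\,\cdot)+W_1,\qquad\gamma_1,W_1\in S_o,\\
L_0=-\pa_t^2+\Delta_Y+W_0,\qquad W_0=V_2+\tfrac14(n-2)^2.
\end{gathered}
\end{equation}
Given $H\geq1$, we put $\tau=t-\log H$ and associate to $u$ the function $w=HJu$. Then $H^2P$ corresponds to $e^{-2\tau}L$, and
\begin{equation}\label{eq:dictionary}
\|u\|=\|e^\tau w\|_\bl,\qquad\|H^2Pu\|=\|e^{-\tau}Lw\|_\bl,\qquad\ang{H^2Pu,u'}=(Lw,w').
\end{equation}
The operator $iA_f-\theta f$ corresponds to
$$
B_f=f\pa_t+\tilde f,\qquad\tilde f=\kappa f+\tfrac12f'.
$$

In the limit, $V_\ell$ will act as a Dirichlet condition. Accordingly we consider the form
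$$
\fs[v]=\int_Y|dv|^2+W_0|v|^2\quad\text{on}\quad\mathcal H=\{v\in H^1(Y):v=0\text{ a.e.\ on }\Omega\}.
$$
As $\mathcal H$ is closed in $H^1(Y)$, its closure in $L^2(Y)$ has an orthonormal basis of eigenfunctions $e_j\in\mathcal H$ of $\fs$. The eigenvalues $\sigma_j$ either tend to $+\infty$ or are finite in number, and there may be none. When $\sigma_j>0$ we write $\nu_j=\sqrt{\sigma_j}$. We call $\beta>0$ \emph{regular} if it is not one of the $\nu_j$.

\section{Weighted estimates at zero energy}\label{sec:weights}

We begin with an identity of Rellich--Pohozaev type. Put
$$
q_f(w)=\int\Big((\kappa f+f')\|\pa_tw\|^2_{L^2(Y)}+\kappa f\,\fs[w]-\tfrac12\tilde f''\|w\|^2_{L^2(Y)}\Big)\,dt,
$$
where $\fs$ is given by the same integral on all of $H^1(Y)$.

\begin{lemma}\label{lem:identity}
There is a function $\ep(t)$, tending to zero as $t\to\infty$, with the following property. If $f$ is supported in the collar, $f$ and its first three derivatives grow at most exponentially, and $w\in\dCI(X)$, then
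$$
\Big|\Re(Lw,B_fw)-q_f(w)-\int fU|w|^2\Big|\leq\int\ep(t)(|f|+|f'|+|f''|)|w|_1^2.
$$
\end{lemma}

\begin{proof}
Integration by parts gives
\begin{align}
\Re(L_0w,f\pa_tw)&=\frac12\int f'\big(\|\pa_tw\|^2_{L^2(Y)}-\fs[w]\big)\,dt,\notag\\
\Re(L_0w,\tilde fw)&=\int\Big(\tilde f\big(\|\pa_tw\|^2_{L^2(Y)}+\fs[w]\big)-\tfrac12\tilde f''\|w\|^2_{L^2(Y)}\Big)\,dt.\label{eq:energy-id}
\end{align}
The sum of these is $q_f(w)$. The term $r^2V_\ell$ in \eqref{eq:L} contributes the integral of $|w|^2$ against $\tilde fr^2V_\ell-\frac12\pa_t(fr^2V_\ell)=fU$. For the last two terms of \eqref{eq:L}, the same integrations by parts leave a quadratic form in $(w,dw)$. Each of its coefficients is a sum of products of one of $f,f',f''$ with one of $\gamma_1,\pa_t\gamma_1,W_1,\pa_tW_1$.
\end{proof}

An increasing weight therefore controls $dw$, however large and negative $r^2V_\ell$ may be.

\begin{lemma}\label{lem:energy}
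Let $f>0$ be smooth and nondecreasing on $\RR$, with $|f^{(j)}|\leq C_0f$ for $j\leq3$. There are $C$ and $t_1$, depending on $f$ only through $C_0$, such that for $w\in\dCI(X)$,
\begin{equation}\label{eq:coercive}
\Re(Lw,B_{\phi f}w)\geq\frac\kappa2\int f|dw|^2-C\int f|w|^2-C\int_{t\leq t_1}f|dw|^2.
\end{equation}
Moreover, every $w\in\CI(X^\circ)$ with $\int f|w|_1^2<\infty$ satisfies
\begin{equation}\label{eq:gain}
\int f|w|_1^2\leq C\int f\big(|Lw|^2+|w|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Choose $t_1$ so that $\phi=1$ and $(1+2C_0)\ep(t)\leq\kappa/2$ for $t\geq t_1$. Since $f'\geq0$ and $U\geq0$, Lemma~\ref{lem:identity} gives \eqref{eq:coercive}. The last integral there is bounded by the right side of \eqref{eq:gain}, by interior elliptic regularity. As $|B_{\phi f}w|\lesssim f|w|_1$, the Cauchy--Schwarz inequality gives \eqref{eq:gain} for $w\in\dCI(X)$. For general $w$, cut off at $t=T$ and let $T\to\infty$. This is allowed because the commutator of $L$ with the cutoff is of first order, has uniformly bounded coefficients, and is supported in $T\leq t\leq T+1$.
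\end{proof}

Given $T_k\to\infty$, we regard the $k$th member of a sequence of functions on $X^\circ$ as a function of $(\tau,y)$, with $\tau=t-T_k$. Any compact subset of $\RR\times Y$ lies in its domain for large $k$. The next lemma is a weak large coupling limit; see Koke \cite{Koke} for such limits without a sign condition in an abstract setting.

\begin{lemma}\label{lem:limit}
Let $w_k\in\CI(X^\circ)$. Suppose that $w_k$ is bounded in $H^1_{\mathrm{loc}}(\RR\times Y)$ and $Lw_k$ is bounded in $L^2_{\mathrm{loc}}(\RR\times Y)$. Along a subsequence, $w_k\to w$ weakly in $H^1_{\mathrm{loc}}$ and strongly in $L^2_{\mathrm{loc}}$, and $Lw_k\to F$ weakly in $L^2_{\mathrm{loc}}$. For almost every $\tau$ we have $w(\tau,\cdot)\in\mathcal H$, and the components of $w$ and $F$ along $e_j$ satisfy
\begin{equation}\label{eq:ODE}
(-\pa_\tau^2+\sigma_j)w^j=F^j.
\end{equation}
\end{lemma}

\begin{proof}
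The subsequence exists by Rellich's compactness theorem. Let $\eta$ be a real cutoff supported in a small ball in $\RR\times\Omega$. Pairing $Lw_k$ with $\eta^2w_k$ shows that $\int r^2V_\ell\,\eta^2|w_k|^2$ is bounded. On the ball, $r^2V_\ell$ has one sign for each large $k$, and its modulus tends uniformly to infinity. Hence $\eta w=0$, which proves that $w(\tau,\cdot)\in\mathcal H$.

Now pair $Lw_k$ with $\eta(\tau)e_j(y)$, where $\eta\in\CI_c(\RR)$. We have $V_\ell e_j=0$ almost everywhere, and $\gamma_1,W_1\to0$ uniformly on the support. The limit is the weak form of \eqref{eq:ODE}.
\end{proof}

When $V_\ell=0$, the following is part of the Fredholm theory on cylindrical ends \cite{LM}. For general $V_\ell$ the operator $L$ has unbounded coefficients, and we use the sign of $\beta$.

\begin{prop}\label{prop:approx}
Let $\beta>0$ be regular. For each $w\in\CI_c(X^\circ)$ there is $h\in\CI(X^\circ)$ with $Lh=0$ and
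$$
\int e^{2\beta t}|w-h|_1^2\leq C_\beta\int e^{2\beta t}|Lw|^2.
$$
\end{prop}

\begin{proof}
We first show that the inequality holds with $h=0$ if $w$ is supported in $t>T$, for some large $T$. Otherwise there are nonzero $w_k\in\CI_c(\{t>k\})$ with $k^2\int e^{2\beta t}|Lw_k|^2\leq\int e^{2\beta t}|w_k|_1^2$. Choose $0<\alpha<\beta$ so that $[\beta-\alpha,\beta+\alpha]$ contains no $\nu_j$, and put
$$
m_k(T)=\int_{|t-T|<1}e^{2\beta t}|w_k|^2,\qquad
E_k(T)=\int e^{2\beta t-2\alpha|t-T|}\big(|w_k|_1^2+k^2|Lw_k|^2\big).
$$
By \eqref{eq:gain} with $f=e^{2\beta t}$, we have $\int E_k\,dT\leq C\int m_k\,dT$ for large $k$. So there are $T_k$ with $0<E_k(T_k)\leq Cm_k(T_k)$, and necessarily $T_k\geq k-1$. Normalize $w_k$ by $m_k(T_k)=e^{2\beta T_k}$. Lemma~\ref{lem:limit} gives a nonzero limit $w$ with $F=0$ and $e^{\beta\tau-\alpha|\tau|}w\in L^2(\RR\times Y)$. Integrability at $+\infty$ forces a nonzero component $w^j$ to be a multiple of $e^{-\nu_j\tau}$ with $\nu_j>\beta-\alpha$. Integrability at $-\infty$ then forces $\nu_j<\beta+\alpha$, a contradiction.

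A cutoff and interior elliptic regularity now give, for all $w\in\CI_c(X^\circ)$,
$$
\int e^{2\beta t}|w|_1^2\lesssim\int e^{2\beta t}|Lw|^2+\int_{t<T+2}|w|^2.
$$
This extends to the Hilbert space of all $w$ with $\int e^{2\beta t}(|w|_1^2+|Lw|^2)<\infty$, in which $\CI_c(X^\circ)$ is dense by the cutoff argument of Lemma~\ref{lem:energy}. Restriction from this space to $L^2(\{t<T+2\})$ is compact. Hence $L$, as a map from this space to $e^{-\beta t}L^2(dm)$, has finite dimensional kernel and closed range. Take $h$ to be the orthogonal projection of $w$ onto the kernel.
\end{proof}

\section{An off-diagonal resolvent bound}\label{sec:offdiag}

A state of energy $H^{-2}$ may have part of its mass at $r\sim H$ and the rest much farther out. We shall need to know that the first part has nonnegative energy on its own. The difficulty is that where $V_\ell<0$, waves can travel between the two regions almost instantly on the time scale $H^2$. The estimate of this section shows that such fast waves are nearly orthogonal to states of bounded kinetic energy.

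For $H\geq1$ and $\tau=t-\log H$, put
$$
\omega=(1+e^{2\tau})^{1/2}=\ang{r/H},\qquad f_0=e^{2\tau}\omega^{-2},\qquad\varrho=r/\omega=Hf_0^{1/2}.
$$
Then $1\lesssim\varrho\leq\min(r,H)$ and $|\nabla_g\omega|\lesssim\varrho/H^2$, uniformly in $H$. Both $f_0$ and $f_0^2$ are allowed in Lemma~\ref{lem:energy}, with $C_0$ independent of $H$. We define a norm by
\begin{equation}\label{eq:star}
\|u\|_*^2=\|u\|^2+\|\varrho\nabla_gu\|^2\asymp\|e^\tau w\|_\bl^2+\int f_0|dw|^2,\qquad w=HJu.
\end{equation}

\begin{prop}\label{prop:offdiag}
Let $z\in\CC\setminus\RR$ and $s\in\RR$. There is $C$ such that for all $H\geq1$ and $s'\geq0$,
$$
|\ang{(H^2P-z)^{-1}u,u'}|\leq Ce^{-s'/2}\|u\|_*\|u'\|_*
$$
whenever $u,u'\in\dCI(X)$ are supported in $\{\tau\leq s\}$ and $\{\tau\geq s'\}$ respectively.
\end{prop}

\begin{proof}
Since $P$ is real, we may assume $\Im z>0$. Let $f=\phi f_0$ and $B=iA_f-\theta f$, so that $B+B^*=-2\theta f$. Put
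$$
M_0=\tfrac12H^2(PB+B^*P),\qquad Z=H^2r^{-2}fU\geq0.
$$
The contribution of $V_\ell$ to $M_0$ is $Z$. The rest is a real symmetric operator, bounded in $\varrho^2x^2S^0\Diffb^2(X)$ uniformly in $H$. By Lemma~\ref{lem:identity}, its principal symbol is at least $c\varrho^2|\xi|_g^2$ for $t\geq t_1$, while $\varrho\asymp1$ for $t\leq t_1$. So for a large constant $C_1$, independent of $H$,
$$
M=M_0+C_1(\Delta_g+1)=\nabla_g^*m_2\nabla_g+m_0+Z,
$$
with a symmetric tensor $m_2\asymp\varrho^2$ and a function $m_0\asymp1$.

Let $M'=MB+B^*M=[M,iA_f]-\theta(fM+Mf)$. This operation preserves real symmetric bounded families in $\varrho^2x^2S^0\Diffb^2(X)$, and sends constants to bounded functions. It sends $Z$ to $-f\pa_tZ-2\theta fZ$, which is $O(Z)$ because $|\pa_tU|\lesssim U$. Therefore
\begin{equation}\label{eq:second}
|\ang{M'v,v'}|\lesssim\ang{Mv,v}^{1/2}\ang{Mv',v'}^{1/2}.
\end{equation}

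As in Mourre's method \cite{Mourre}, consider $P_\ep=H^2P-z-i\ep M$ for $0\leq\ep\leq1$. For fixed $H$ it is uniformly elliptic, and by the Lax--Milgram lemma it is invertible from $H^2_\scl$ to $L^2_g$. Let $v=P_\ep^{-1}u$ and $v'=(P_\ep^*)^{-1}u'$; both lie in $\dCI(X)$. The real and imaginary parts of $\ang{P_\ep v,v}$ give, uniformly in $H$ and $\ep$,
\begin{equation}\label{eq:basic}
\|v\|^2+\|\nabla_gv\|^2+\ep\ang{Mv,v}\lesssim\|u\|^2,
\end{equation}
and likewise for $v'$. Next take the imaginary part of $\ang{P_\ep v,\omega^2v}$. Since $H^2|\nabla_g\omega^2|\lesssim\omega\varrho$ and $m_2\lesssim H^2$, we get
$$
\|\omega v\|^2+\ep\|\omega\varrho\nabla_gv\|^2\lesssim\|\omega u\|\|\omega v\|+\|\omega\varrho\nabla_gv\|\|v\|.
$$
As $\omega\lesssim1$ on the support of $u$, it follows that
\begin{equation}\label{eq:moment}
\|\omega v\|\lesssim\ep^{-1/2}\|u\|.
\end{equation}

We have $P_\ep B+B^*P_\ep=2M+N-i\ep M'$, where $N=2\theta zf-2C_1(\Delta_g+1)$. Hence
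$$
\frac d{d\ep}\ang{v,u'}=i\ang{Mv,v'}
=\frac i2\Big(\ang{v,B^*u'}+\ang{B^*u,v'}-\ang{Nv,v'}+i\ep\ang{M'v,v'}\Big).
$$
Here $\|\omega^{-1}B^*u'\|\lesssim\|u'\|_*$ and $\|B^*u\|\lesssim\|u\|_*$. By \eqref{eq:second}--\eqref{eq:moment}, the derivative is $O(\ep^{-1/2}\|u\|_*\|u'\|_*)$. Also $|\ang{v,u'}|\lesssim\ep^{-1/2}e^{-s'}\|u\|\|u'\|$, by \eqref{eq:moment}. Integrating the derivative from $0$ to $\ep=e^{-s'}$ completes the proof.
\end{proof}

\section{Low frequency Mourre estimate}\label{sec:Mourre}

Fix $I$. Let $H_k\to\infty$, and let $u_k\in\dCI(X)\cap\Ran\chi_I(H_k^2P)$ be unit vectors. Put $w_k=H_kJu_k$ and $\tau=t-\log H_k$. By \eqref{eq:dictionary},
\begin{equation}\label{eq:normalized}
\|e^\tau w_k\|_\bl=1,\qquad\|e^{-\tau}Lw_k\|_\bl\leq\sup I.
\end{equation}
Our aim is to show that
\begin{equation}\label{eq:goal}
\liminf_{k\to\infty}Q_k\geq0,\qquad
Q_k=\big\langle\big(\tfrac i2[H_k^2P,A]-\theta H_k^2P\big)u_k,u_k\big\rangle=\Re(Lw_k,B_\phi w_k).
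\end{equation}
It is enough to prove this along some subsequence of each sequence with $Q_k\leq0$.

Write $B_\phi=B_{\phi f_0}+B_{\phi(1-f_0)}$. Since $e^{2\tau}(1-f_0)^2\leq f_0$, \eqref{eq:normalized} gives
$$
|(Lw_k,B_{\phi(1-f_0)}w_k)|\lesssim\Big(\int f_0|w_k|_1^2\Big)^{1/2}.
$$
Apply \eqref{eq:coercive} to the other part. Its two negative terms are $O(\|u_k\|^2_{H^1_\scl})=O(1)$. Thus $Q_k\leq0$ implies
\begin{equation}\label{eq:bounded}
\sup_k\|u_k\|_*<\infty.
\end{equation}
From now on we use only \eqref{eq:bounded}, and implied constants depend on the sequence only through this bound.

Pass to a subsequence as in Lemma~\ref{lem:limit}. The limits satisfy $e^\tau w\in L^2$, $e^{-\tau}F\in L^2$ and $\int f_0|dw|^2<\infty$. In particular $F\bar w$ is integrable on $\RR\times Y$.

For the finitely many $j$ with $\sigma_j<1$, we may solve \eqref{eq:ODE} by variation of constants from $\tau=-\infty$. This gives
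\begin{equation}\label{eq:tip}
|w^j-p_j|+|\pa_\tau(w^j-p_j)|=O(e^\tau)\quad\text{as }\tau\to-\infty,\qquad p_j''=\sigma_jp_j.
\end{equation}
When $0<\sigma_j<1$ we write
$$
p_j=a_je^{\nu_j\tau}+b_je^{-\nu_j\tau}.
$$

We next show that the terms $b_je^{-\nu_j\tau}$ come from zero energy solutions on $X$. Fix a smooth nonincreasing $\zeta$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and put $\zeta_s=\zeta(\tau-s)$. Let $\beta\in(0,1)$ be regular. By \eqref{eq:normalized} and \eqref{eq:bounded}, $\|e^{\beta\tau}L(\zeta_0w_k)\|_\bl\lesssim1$. Proposition~\ref{prop:approx} gives $h_k$ with
\begin{equation}\label{eq:hk}
Lh_k=0,\qquad\int e^{2\beta\tau}|\zeta_0w_k-h_k|_1^2\lesssim1.
\end{equation}
Consequently
\begin{gather}
\int_{\tau<s}e^{2\tau}|w_k-h_k|_1^2\lesssim e^{2(1-\beta)s},\qquad s\leq0,\label{eq:close}\\
\int_{\tau<0}e^{2\tau}|h_k|_1^2+\int_{\tau>0}e^{2\beta\tau}|h_k|_1^2\lesssim1.\label{eq:hbound}
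\end{gather}
By Lemma~\ref{lem:limit} we may assume that $h_k$ has a limit $h$, whose components solve the homogeneous form of \eqref{eq:ODE}. By \eqref{eq:hbound}, only the solutions $e^{-\nu_j\tau}$ with $\beta<\nu_j<1$ can occur. By \eqref{eq:hk}, $e^{\beta\tau}(w-h)$ is square integrable on $\tau<0$, and this determines the coefficients:
\begin{equation}\label{eq:h}
h=\sum_{\beta<\nu_j<1}b_je^{-\nu_j\tau}e_j.
\end{equation}

The first consequence is that no mass concentrates in $r\ll H$.

\begin{lemma}\label{lem:tight}
There is $\delta_0>0$, depending only on the $\sigma_j$, such that along a subsequence
$$
\limsup_{k\to\infty}\int_{\tau<s}e^{2\tau}|w_k|_1^2\lesssim e^{2\delta_0s},\qquad s\leq0.
$$
\end{lemma}

\begin{proof}
Choose $\beta=1-\delta_0\in(0,1)$ so that $[\beta,1)$ contains no $\nu_j$. By \eqref{eq:close} it suffices to prove that $\int f_0|h_k|_1^2\to0$.

By \eqref{eq:h}, $h_k\to0$ in $L^2_{\mathrm{loc}}$. Together with \eqref{eq:hbound} this gives $\int f_0^2|h_k|^2\to0$. Then \eqref{eq:gain} with $f=f_0^2$ shows that $h_k\to0$ strongly in $H^1_{\mathrm{loc}}$.

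Since $\inf I>0$, we can write $u_k=H_k^2Pv_k$ with $v_k\in\dCI(X)$ and $\|v_k\|\lesssim1$. The functions $\tilde w_k=H_kJv_k$ are bounded in $L^2_{\mathrm{loc}}$ and satisfy $L\tilde w_k=e^{2\tau}w_k$. As $Lh_k=0$,
$$
\int\zeta_0e^{2\tau}|h_k|^2=(\tilde w_k,[L,\zeta_0]h_k)+(e^{2\tau}(h_k-w_k),\zeta_0h_k).
$$
The first term tends to zero. In the second, the region $\tau<s$ contributes $O(e^{\delta_0s})$ by \eqref{eq:close} and \eqref{eq:hbound}, and the rest tends to zero for fixed $s$. So the left side tends to zero. With the local convergence and \eqref{eq:hbound}, this gives $\int f_0|h_k|^2\to0$. Now apply \eqref{eq:gain} with $f=f_0$.
\end{proof}

The second consequence is a cancellation between the two families of coefficients.

\begin{lemma}\label{lem:cancel}
For each $\nu\in(0,1)$ we have $\sum_{\nu_j=\nu}a_j\bar b_j=0$.
\end{lemma}

\begin{proof}
Let $\beta\in(0,1)$ be regular, and take $h_k$ as in \eqref{eq:hk}. Green's formula reads
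$$
(Lw_k,\zeta_sh_k)=(w_k,[L,\zeta_s]h_k).
$$
We let $k\to\infty$ and then $s\to-\infty$. The left side tends to zero, by \eqref{eq:normalized}, \eqref{eq:close} and Lemma~\ref{lem:tight}. As $k\to\infty$, the right side tends to
$$
(w,-2\zeta_s'\pa_\tau h-\zeta_s''h)=\int\zeta_s'\big(\bar h\,\pa_\tau w-w\,\pa_\tau\bar h\big).
$$
By \eqref{eq:tip} and \eqref{eq:h}, this tends to $-2\sum_{\beta<\nu_j<1}\nu_ja_j\bar b_j$ as $s\to-\infty$. The sum therefore vanishes for every regular $\beta\in(0,1)$. Subtract its values for $\beta$ just below and just above $\nu$.
\end{proof}

\begin{lemma}\label{lem:positive}
We have $\Re(F,w)\geq0$.
\end{lemma}

\begin{proof}
Choose $\psi\in C_c(\RR)$ with $\psi\geq0$ and $\psi(\lambda)=\lambda$ on $I$. For $s'>s>0$, split $u_k$ into
$$
u_k^1=\zeta_su_k,\qquad u_k^2=(\zeta_{s'}-\zeta_s)u_k,\qquad u_k^3=(1-\zeta_{s'})u_k.
$$
The norms $\|u_k^i\|_*$ are bounded uniformly in $k$, $s$ and $s'$. Since $\psi(H_k^2P)\geq0$,
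\begin{align*}
\Re(Lw_k,\zeta_sw_k)&=\Re\ang{\psi(H_k^2P)u_k^1,u_k}\\
&\geq-\|u_k^2\|\sup\psi-|\ang{\psi(H_k^2P)u_k^1,u_k^3}|.
\end{align*}
The functions $(\lambda-z)^{-1}$, $z\notin\RR$, span a dense subspace of $C_0(\RR)$. So by Proposition~\ref{prop:offdiag}, the last term tends to zero as $s'\to\infty$, uniformly in $k$. As $k\to\infty$, the left side tends to $\Re(F,\zeta_sw)$ by Lemma~\ref{lem:tight}, and $\|u_k^2\|$ tends to a limit no larger than $\|e^\tau w\|_{L^2(\tau>s)}$. Hence
$$
\Re(F,\zeta_sw)\geq-\|e^\tau w\|_{L^2(\tau>s)}\sup\psi.
$$
Let $s\to\infty$.
\end{proof}

We can now prove \eqref{eq:goal}. Let $s<-1$ and $f=1-\zeta_s$, so that $B_\phi=B_{\phi\zeta_s}+B_f$ for large $k$. By \eqref{eq:normalized} and Lemma~\ref{lem:tight},
$$
\limsup_{k\to\infty}|(Lw_k,B_{\phi\zeta_s}w_k)|\lesssim e^{\delta_0s}.
$$
By Lemma~\ref{lem:identity} and \eqref{eq:bounded}, $\Re(Lw_k,B_fw_k)\geq q_f(w_k)-o(1)$. The terms of $q_f$ that contain derivatives of $w_k$ have nonnegative coefficients, so they are weakly lower semicontinuous. The other terms converge, since \eqref{eq:normalized} and local convergence give $w_k\to w$ in $L^2(\tau>s)$. Thus
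\begin{equation}\label{eq:lsc}
\liminf_{k\to\infty}Q_k\geq q_f(w)-Ce^{\delta_0s}.
\end{equation}

Multiply \eqref{eq:ODE} by $\tilde f\overline{w^j}$, integrate as in \eqref{eq:energy-id}, and sum over $j$. There is no boundary term at $+\infty$, because $w\in H^1(\tau>s)$. We obtain
\begin{equation}\label{eq:flux}
q_f(w)=\Re(F,\tilde fw)+\frac12\sum_j\int f'\big(|\pa_\tau w^j|^2-\sigma_j|w^j|^2\big)\,d\tau.
\end{equation}
As $s\to-\infty$, the first term tends to $\kappa\Re(F,w)$, which is nonnegative by Lemma~\ref{lem:positive}. In the sum, $f'$ is a probability density supported in $[s,s+1]$.

Consider first the terms with $\sigma_j\geq1$. The functions $G_j=(-\pa_\tau^2+\sigma_j)(\zeta_0w^j)$ satisfy $\sum\|G_j\|^2_{L^2(\RR)}<\infty$. The difference between $\zeta_0w^j$ and the $L^2$ solution of the same equation is a combination of $e^{\pm\nu_j\tau}$. It lies in $L^2$ near $+\infty$ and in $e^{-\tau}L^2$ near $-\infty$, so it vanishes, as $\nu_j\geq1$. By Plancherel's theorem,
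$$
\sum_{\sigma_j\geq1}\int_{-\infty}^0\big(|\pa_\tau w^j|^2+\sigma_j|w^j|^2\big)\,d\tau\leq\sum_{\sigma_j\geq1}\|G_j\|^2_{L^2(\RR)}<\infty.
$$
The total contribution of these terms to \eqref{eq:flux} therefore tends to zero.

For $\sigma_j<1$, \eqref{eq:tip} shows that the $j$th integral tends to the constant $|p_j'|^2-\sigma_j|p_j|^2$. This is nonnegative if $\sigma_j\leq0$. If $0<\sigma_j<1$ it equals $-4\nu_j^2\Re(a_j\bar b_j)$, and these numbers add up to zero by Lemma~\ref{lem:cancel}. Hence $\lim_{s\to-\infty}q_f(w)\geq0$, and \eqref{eq:lsc} gives \eqref{eq:goal}.

Finally, apply \eqref{eq:goal} to a compact interval $I'\subset(0,\infty)$ containing $I$ in its interior. If $\psi\in\CI_c(I')$ equals $1$ on $I$, then the closure of $\psi(H^2P)\dCI(X)$ in $H^2_\scl(X)$ contains $\Ran\chi_I(H^2P)$. This removes the restriction to Schwartz functions, and we have proved the following.

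\begin{thm}\label{thm:main}
Let $n\geq1$, let $g$ satisfy \eqref{eq:g}, and let $P=\Delta_g+V$ with $V$ $\theta$-admissible. For every compact interval $I\subset(0,\infty)$ and every $\delta>0$ there is $H_0$ such that for $H\geq H_0$,
$$
\chi_I(H^2P)\frac i2[H^2P,A]\chi_I(H^2P)\geq(\theta-\delta)\,H^2P\,\chi_I(H^2P).
$$
For every potential \eqref{eq:V} this holds with $\theta=\mu/2$, and if $V_1\leq0$ it holds with $\theta=1$.
\end{thm}

We pass to the square root by the integral formula used in \cite{BH,VW}. Since $P$ may have negative spectrum, we interpret $H\sqrt P$ as $\psi_1(H^2P)$, where $\psi_1\in\CI_c(\RR)$ is real and equals $\sqrt\lambda$ on an interval $I'$ as above. Its commutator with $A$ is bounded, by the Helffer--Sj\"ostrand formula. For $u\in\dCI(X)\cap\Ran\chi_{I'}(H^2P)$, let $u_\lambda=(H^2P+\lambda)^{-1}u$, with the inverse taken on this spectral subspace. Since $A$ is symmetric, $\Re\ang{H^2Pu_\lambda,iAu}=\lambda\Re\ang{H^2Pu_\lambda,iAu_\lambda}$. Therefore
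$$
\Re\ang{H\sqrt Pu,iAu}=\frac1\pi\int_0^\infty\lambda^{1/2}\Re\ang{H^2Pu_\lambda,iAu_\lambda}\,d\lambda.
$$
Apply Theorem~\ref{thm:main} on $I'$, and use $\pi^{-1}\int_0^\infty\lambda^{1/2}E(E+\lambda)^{-2}\,d\lambda=\frac12\sqrt E$. By density we obtain:

\begin{thm}
Under the hypotheses of Theorem~\ref{thm:main}, for all sufficiently large $H$,
$$
\chi_I(H^2P)\frac i2[H\sqrt P,A]\chi_I(H^2P)\geq\frac{\theta-\delta}2\,H\sqrt P\,\chi_I(H^2P).
$$
\end{thm}

\section{Sharpness}\label{sec:sharp}

We bound $c_I(H)$ from above by testing on a particle at rest at a turning point.

\begin{lemma}\label{lem:test}
Let $V\in S^0(X)$ be real. Let $p_k\in X^\circ$ tend to the boundary, with
$$
0<V(p_k)\to0,\qquad-\frac{r\pa_rV}{2V}(p_k)\to\vartheta\in\RR.
$$
Suppose there are $c>0$ and lengths $\ell_k$, with $V(p_k)^{-1/2-c}\leq\ell_k\leq r(p_k)/2$, such that on the ball of radius $\ell_k$ about $p_k$,
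$$
|\nabla_g^jV|+|\nabla_g^j(r\pa_rV)|\leq C_j\ell_k^{-j}V(p_k),\qquad j\geq0.
$$
If $\lambda$ is interior to $I$ and $H_k^2=\lambda/V(p_k)$, then $\limsup c_I(H_k)\leq\vartheta\lambda$.
\end{lemma}

\begin{proof}
Rescale normal coordinates at $p_k$ by the length $(H_k\ell_k)^{1/2}$. Let $u_k$ be a fixed bump function of the rescaled coordinates, normalized in $L^2_g$. Put $\delta_k=(H_k/\ell_k)^{1/2}\lesssim H_k^{-c}$. In these coordinates, both $H_k^2P-\lambda$ and $\frac i2[H_k^2P,A]+\frac12H_k^2(r\pa_rV)(p_k)$ are $\delta_k$ times operators whose coefficients are bounded in $\CI$. Hence
$$
\ang{\tfrac i2[H_k^2P,A]u_k,u_k}\to\vartheta\lambda,\qquad\|(H_k^2P-\lambda)^Nu_k\|\leq C_N\delta_k^N\quad\text{for all }N.
$$
By the spectral theorem, $u_k$ is bounded in $H^2_\scl$, and $u_k-\chi_I(H_k^2P)u_k$ is $O(H_k^{-\infty})$ there. So we may replace $u_k$ by $\chi_I(H_k^2P)u_k$ in the first limit.
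\end{proof}

\begin{thm}\label{thm:limit}
Let $n\geq1$, let $g$ satisfy \eqref{eq:g}, and let $V$ be a real potential of the form \eqref{eq:V}. Then the best constant $c_I(H)$ satisfies \eqref{eq:limit}.
\end{thm}

\begin{proof}
Theorem~\ref{thm:main} gives the lower bound. For the upper bound, let $\lambda$ be interior to $I$.

Fix $H$ and a nonzero $\eta\in\CI_c((1,2))$. The functions $e^{i\sqrt\lambda r/H}\eta(r/j)$, once normalized, form a Weyl sequence for $H^2P$ at $\lambda$ as $j\to\infty$. They differ from their images under $\chi_I(H^2P)$ by $o(1)$ in $H^2_\scl$. The coefficients of $\frac i2[P,A]-P\in S^0\Diffsc^2(X)$ tend to zero at the boundary, so $c_I(H)\leq\lambda$.

Suppose now that $V_1(y_0)>0$. Given any $H_k\to\infty$, for large $k$ we can choose $p_k$ tending to infinity on the ray $y=y_0$ with $V(p_k)=\lambda H_k^{-2}$. Since $\mu<2$, Lemma~\ref{lem:test} applies with $\ell_k=r(p_k)/2$ and $\vartheta=\mu/2$. In both cases let $\lambda\downarrow\inf I$.
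\end{proof}

We next show that the form of \eqref{eq:V} cannot be relaxed in either of its last two terms.

\begin{prop}
Let $g$ be the Euclidean metric on $\RR^n_z$, with $r=|z|$ near infinity, and fix $I$.
\begin{enumerate}
\item Let $n\geq2$ and $0<\mu<\mu'<2$. Suppose $V=(z_1/r)^mr^{-\mu}-r^{-\mu'}$ near infinity, where $m$ is an integer with $m>(\mu'-\mu)/(1-\mu'/2)$. Then $\liminf_{H\to\infty}c_I(H)=-\infty$.
\item Let $n\geq1$ and $V=\Lambda\ang z^{-2}\exp(4\sin\log\ang z)$, a positive symbol of order $-2$. If $\Lambda$ is large enough, then $\liminf_{H\to\infty}c_I(H)<0$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Given $K>0$, take $p_k\to\infty$ with $z_1>0$ and $(z_1/r)^m=(1+K^{-1})r^{\mu-\mu'}$. At these points
$$
V=K^{-1}r^{-\mu'},\qquad-r\pa_rV=\big(\mu-(\mu'-\mu)K\big)V.
$$
Take $\ell_k=z_1(p_k)/2\asymp r(p_k)^{1-(\mu'-\mu)/m}$. The exponent exceeds $\mu'/2$, so Lemma~\ref{lem:test} applies with $2\vartheta=\mu-(\mu'-\mu)K$. Let $K\to\infty$.

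(ii) By Remark~\ref{rem:cutoff} we may take $A$ to be the generator of dilations of $\RR^n$. Then $\frac i2[P,A]=\Delta-\frac12z\cdot\nabla V$. Since $|z\cdot\nabla V|\leq6V$,
\begin{equation}\label{eq:formbound}
|\ang{\tfrac i2[H^2P,A]u,v}|\leq3\|H\sqrt Pu\|\|H\sqrt Pv\|.
\end{equation}
Let $\lambda$ be interior to $I$, and put $r_k=e^{2\pi k}$ and $H_k^2=\lambda r_k^2/\Lambda$. In the variable $z'=z/r_k$, the coefficients of $H_k^2P$ converge smoothly on $z'\neq0$ to those of $\lambda(\Lambda^{-1}\Delta+V_\infty)$, where $V_\infty=|z'|^{-2}\exp(4\sin\log|z'|)$. On the unit sphere, $V_\infty=1$ and $-\frac12z'\cdot\nabla V_\infty=-1$. Let $u_k$ be a normalized bump function of width $\Lambda^{-1/4}$ in $z'$, centered on this sphere. For large $k$, with constants independent of $\Lambda$,
$$
\|(H_k^2P-\lambda)u_k\|=O(\Lambda^{-1/4}),\qquad\ang{\tfrac i2[H_k^2P,A]u_k,u_k}=-\lambda+O(\Lambda^{-1/4}).
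$$
The first bound gives $\|H_k\sqrt P(1-\chi_I(H_k^2P))u_k\|=O(\Lambda^{-1/4})$. By \eqref{eq:formbound}, $c_I(H_k)\leq-\lambda+O(\Lambda^{-1/4})$.
\end{proof}

\begin{rem}
In this generality the interval cannot be extended down to zero. For $P=D_z^2$ on $\RR$, we have $iA=a\pa_z+a'/2$, with $a=0$ near the origin and $a=z$ near infinity. The commutator form is $\int(a'|u'|^2-\frac14a'''|u|^2)\,dz$. Given $E>0$, choose real Schwartz functions $v_0,v_1\in\Ran\chi_{(0,E]}(P)$ with $v_0(0)=1$ and $\int a'''v_1\,dz>0$. This is possible because the Fourier transform of $a'''$ is entire and not identically zero. On $u=v_0(z/R)+\ep v_1(z)$ the form tends to $-\frac\ep2\int a'''v_1\,dz+O(\ep^2)$ as $R\to\infty$, which is negative for small $\ep>0$.
\end{rem}

\section{Resolvent bounds and energy decay}\label{sec:decay}

For $V=0$, $n\geq3$ and $\sigma=1$, the resolvent bound below is contained in \cite[Theorem~1.2]{BR}. It turns out to need no spectral hypothesis at all.

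\begin{thm}
Let $n\geq1$, let $g$ satisfy \eqref{eq:g}, and let $V$ be as in \eqref{eq:V} with $V_1=0$. Let $\sigma>1/2$. Then uniformly for large $H$, $\Re z\in I$ and $\Im z\neq0$,
$$
\big\|\ang{r/H}^{-\sigma}(H^2P-z)^{-1}\ang{r/H}^{-\sigma}\big\|\lesssim1.
$$
Consequently, for $u\in\Ran\chi_I(H^2P)$,
$$
\int_\RR\big\|\ang{r/H}^{-\sigma}e^{iT\sqrt P}u\big\|^2\,dT\lesssim H\|u\|^2.
$$
\end{thm}

\begin{proof}
We use Mourre's theorem \cite{Mourre,PSS} in the following form. Let $S$ and $\mathcal A$ be self-adjoint, and let $e^{is\mathcal A}$ act on the domain of $S$, boundedly for bounded $s$. Suppose that the first two commutators of $S$ with $\mathcal A$ are $S$-bounded, and that $\chi_{I'}(S)i[S,\mathcal A]\chi_{I'}(S)\geq c\chi_{I'}(S)$ with $c>0$, where $I$ is interior to $I'$. Then $\ang{\mathcal A}^{-\sigma}(S-z)^{-1}\ang{\mathcal A}^{-\sigma}$ is bounded for $\Re z\in I$, $\Im z\neq0$. The bound depends only on $c$, $I$, $I'$, $\sigma$ and the two commutator bounds.

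Since $r^2V$ is now bounded, pairing $Lw$ with $f_0w$ gives
\begin{equation}\label{eq:elliptic}
\|u\|_*\lesssim\|u\|+\|H^2Pu\|.
\end{equation}
So \eqref{eq:bounded} holds with a fixed bound for every sequence considered in Section~\ref{sec:Mourre}. Lemma~\ref{lem:tight} and density then show that $\limsup_{H\to\infty}\|A_{\phi\zeta_s}\chi_{I'}(H^2P)\|\lesssim e^{\delta_0s}$ for $s<-1$. We can therefore fix $s$ so negative that \eqref{eq:Mourre} holds on $I'$ with $A$ replaced by $\mathcal A_H=A_{1-\zeta_s}$.

The operator $\mathcal A_H$ generates a flow which acts boundedly on $H^2_\scl$. Its first two commutators with $H^2P$ are uniformly bounded in $H^2x^2S^0\Diffb^2(X)$, and are supported in $r\geq e^sH$. On $r\geq e^{s-1}H$, the metrics $H^{-2}g$ have uniformly bounded geometry and $H^2V$ is uniformly bounded. By elliptic regularity, both commutators are uniformly $H^2P$-bounded. Thus Mourre's theorem applies uniformly in $H$.

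Write $R(z)=(H^2P-z)^{-1}$; we may assume $\sigma\leq1$ and $|\Im z|\leq1$. We have $\|\mathcal A_Hv\|\lesssim\|\omega v\|_*$ and $\|[H^2P,\omega]v\|\lesssim\|v\|_*$. By \eqref{eq:elliptic}, $\ang{\mathcal A_H}R(\pm i)\omega^{-1}$ is uniformly bounded, and by interpolation so is $\ang{\mathcal A_H}^\sigma R(\pm i)\omega^{-\sigma}$. The resolvent bound now follows from
$$
R(z)=R(i)+(z-i)R(i)^2+(z-i)^2R(i)R(z)R(i).
$$
By Stone's formula, the spectral measure of $H^2P$, multiplied on both sides by $\omega^{-\sigma}$, has bounded density on $I$. In the variable $\sqrt\lambda/H$ this density is $O(H)$, and Plancherel's theorem in $T$ gives the second estimate.
\end{proof}

\end{document}
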